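\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\Mul}{\mathsf{Mul}}
\newcommand{\CMon}{\mathsf{CMon}}
\newcommand{\Coalg}{\mathsf{Coalg}}
\newcommand{\IntAlg}{\mathsf{IntAlg}}
\newcommand{\sInd}{\mathsf{sInd}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ss}{\mathbb{S}}
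\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Spc}{\mathcal{S}}

\title[Lax Day convolution and Fox's theorem]{Lawvere $(\infty,2)$-theories, lax Day convolution, and both halves of Fox's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the models in $\infty$-categories of a Lawvere $(\infty,2)$-theory with a strict, lax or colax commutativity in the sense of Perutka. We show that they form a closed $(\infty,2)$-operad in all three cases; the last two were known only for ordinary $2$-categories. This operad is monoidal in the strict case, but need not be in the lax one. We deduce, with no further hypotheses, that internal algebras form a comonad, we determine when it is idempotent, and we show that its coalgebras are the models of another Lawvere theory. Finally, we answer Perutka's question of when the resulting monad is lax idempotent. To do so, we classify all Lawvere $(\infty,2)$-theories with a lax idempotent monad: up to splitting of idempotents, there are exactly eleven.
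\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A functor between categories with algebraic structure may preserve that structure up to equivalence, or only up to a comparison map pointing in one of two directions. When the structure is described by a Lawvere $(\infty,2)$-theory $\T$, its models in $\infty$-categories therefore form three $(\infty,2)$-categories $\Mod_w(\T)$, where $w\in\{s,l,c\}$ stands for strict, lax or colax homomorphisms. The lax homomorphisms from the terminal model to a model $X$ form the category of \emph{internal algebras}
$$\IntAlg(X):=\Hom_l(*,X).$$
In a symmetric monoidal category these are the commutative monoids, and they are the subject of a classical result \cite{Fox76} which has two halves.

\medskip
\textbf{Fox's theorem.} \textit{Passing to commutative monoids is an idempotent comonad on symmetric monoidal categories. Its coalgebras are the categories with finite coproducts.}
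\medskip

Perutka \cite{Per26} traced the first half to a structure on the theory, called a \emph{$w$-commutativity}. This is a monoid structure $\mu\colon\T\otimes_w\T\to\T$ for a marked Gray tensor product, and it makes every operation of a model into a $w$-homomorphism. His Theorem B says that $\Mod_w(\T)$ is then a closed $2$-operad, and his Theorem D deduces that internal algebras form a comonad.

Three problems remained. For lax and colax homomorphisms, the operad was constructed only for $(2,2)$-categories. For $(\infty,2)$-categories, the comonad was obtained only from a strict commutativity, and under two additional hypotheses. Finally, the second half of Fox's theorem was left as a question \cite[Section 6.3]{Per26}: granted that the coalgebras are monadic over categories, when is the monad lax idempotent, as the finite coproduct completion is? This paper solves all three.

\section*{Main results}

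\subsection{Closed operads}
Write $\mu_n\colon\T^{\otimes n}\to\T$ for the iterated multiplication, and $X_1\boxtimes\dots\boxtimes X_n$ for the functor $(t_1,\dots,t_n)\mapsto\prod_iX_i(t_i)$ on $\T^{\otimes n}$.

\medskip
\textbf{Theorem A.} (closed $(\infty,2)$-operad structure) (Thm.~\ref{thm:closed}, Ex.~\ref{ex:nounit}) \textit{Let $\T$ be a Lawvere $(\infty,2)$-theory with a $w$-commutativity, $w\in\{s,l,c\}$. Then $\Mod_w(\T)$ underlies a closed $(\infty,2)$-operad with
$$\Mul(X_1,\dots,X_n;Z)\simeq\Nat_w(X_1\boxtimes\dots\boxtimes X_n,Z\mu_n).$$
For $w=s$ it is a biclosed monoidal $(\infty,2)$-category. For $w=l$ it need not be monoidal.}

\begin{remark}
The closed operad is constructed in \cite{Per26} for $w=s$, and for every $w$ in the $(2,2)$-categorical setting. The remaining assertions of Theorem A are stated there as expectations. Earlier results of this kind are due to Hyland and Power \cite{HP02} and Bourke \cite{Bou17} for pseudocommutative $2$-monads, to Gepner, Groth and Nikolaus \cite{GGN15} and Berman \cite{Ber20} for $(\infty,1)$-theories, and to Schmitt \cite{Sch07} for lax symmetric monoidal functors. The difficulty in the lax case is that the Gray product is not a $2$-functor. We use it only as a monoidal structure on an $(\infty,1)$-category, and obtain the higher cells from a Grothendieck construction. Closedness then comes from a single adjunction, in place of a Fubini rule for lax ends.
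\end{remark}

\subsection{The first half of Fox's theorem}
Suppose that $\mu$ is a strict or lax commutativity; the colax case is dual. Using the internal hom, put $Q:=\underline{\Hom}_l(*,-)$, so that $QX$ is a model with underlying category $\IntAlg(X)$. Let $P^{(2)}$ be the model that corepresents $X\mapsto\IntAlg(QX)$ on $\Mod_s(\T)$. The universal element has an underlying object in $P^{(2)}$, its \emph{generator}.

\medskip
\textbf{Theorem B.} (Fox comonad) (Thms.~\ref{thm:comonad}, \ref{thm:criterion}, Prop.~\ref{prop:idempotent}) \textit{The endofunctor $Q$ is a comonad on $\Mod_l(\T)$, and it restricts to a comonad on $\Mod_s(\T)$. It is idempotent if and only if the generator of $P^{(2)}$ is a terminal object. This holds whenever $\mu$ is idempotent in the sense of Definition \ref{def:idempotent}.}

\begin{remark}
The $(\infty,2)$-categorical result of \cite[Section 5.5]{Per26} assumes that the operad is monoidal and that internal algebras are corepresented by a monoid in it. We need neither assumption. We keep the idea, credited there to Bourke, that a monoid in a closed operad gives a comonad. For operadic $2$-monads, models freely generated by an internal algebra, and their terminal objects, go back to Batanin \cite{Bat08}; see also \cite{Web15}.
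\end{remark}

\subsection{The second half of Fox's theorem}
Let $P_n$ be the model freely generated by $n$ internal algebras, and let $x_1,\dots,x_n\in P_n$ be their underlying objects.

\medskip
\textbf{Theorem C.} (Fox theory) (Thm.~\ref{thm:foxtheory}) \textit{The $Q$-coalgebras in $\Mod_s(\T)$ are the models of a Lawvere $(\infty,2)$-theory whose category of $n$-ary operations is $P_n$. In particular, they are monadic over $\infty$-categories.}
\medskip

We call this the \emph{Fox theory} of $\T$, and its monad the \emph{Fox monad}. Let $\F$ be the category of finite sets. For $R=\F$, $[1]$ or $*$ there is a theory $\T_R$ whose $n$-ary operations form the category $R^n$. These are the theory of finite coproducts, the theory of finite joins in a poset, and the terminal theory.

\medskip
\textbf{Theorem D.} (lax idempotent theories) (Thm.~\ref{thm:class}, Cor.~\ref{cor:eleven}) \textit{The monad of a Lawvere $(\infty,2)$-theory is lax idempotent if and only if the theory is a full subtheory of $\T_*$ or $\T_{[1]}$, or a full subtheory of $\T_{\F}$ containing a coproduct that involves two different variables. Up to splitting of idempotents there are exactly eleven such theories.}

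\textit{The Fox monad of $\T$ is lax idempotent if and only if, for one of the three choices of $R$, each $P_n$ embeds fully faithfully in $R^n$ with $x_i$ going to the $i$-th basis vector, where for $R=\F$ we also require a cospan $x_1\to\alpha\leftarrow x_2$ in $P_2$.}
\medskip

The answer thus depends on $\T$ alone and not on $\mu$. Every theory on the list occurs as a Fox theory. The two halves of Fox's theorem turn out to be independent. The Fox monad can be lax idempotent when $Q$ is not idempotent, and even for idempotent $\mu$, being a coalgebra need not be a property of the underlying category (Examples \ref{ex:group} and \ref{ex:affine}).

\begin{remark}
Lax idempotent monads are due to Kock and Z\"oberlein, see \cite{Koc95,KL97}, and were extended to $(\infty,2)$-categories by Abell\'an and Blom \cite{AB26}. We use their description by Kan extensions, which for $(2,2)$-categories is due to Marmolejo and Wood \cite{MW12}. Power, Cattani and Winskel \cite{PCW00} recognise free cocompletions among such monads under hypotheses that include density and full faithfulness of the unit. Theorem D makes no assumption on the unit.
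\end{remark}

\section*{Conventions and notation}
\begin{itemize}
\item From now on, ``category'' means $(\infty,1)$-category and ``$2$-category'' means $(\infty,2)$-category. As in \cite{Per26}, a transformation is \emph{strict} if its structure cells are invertible.
\item $\Cat$ is the $2$-category of small categories, $\Spc$ the category of spaces, and $\Cat_2$ the category of possibly large $2$-categories. Functors, adjunctions, monads and corepresentability are meant in the $\Cat$-enriched sense whenever $2$-categories are involved. The operation $(-)^{op}$ reverses $1$-cells only.
\item Operads are non-symmetric, and $(\infty,2)$-operads are those of \cite[Section 5.1]{Per26}. If $\E^\otimes\to\Delta^{op}$ is a monoidal $2$-category, the tuples of objects from any given class span such an operad, with $\Mul(X_1,\dots,X_n;Z)=\Hom_{\E}(X_1\otimes\dots\otimes X_n,Z)$.
\item We often use that an object $g$ is terminal if there is a cocone from the identity functor to $g$ whose component at $g$ is invertible, as well as the dual statement.
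\end{itemize}

\section{Prelude: lax transformations and models}

\subsection{Marked Gray tensor products}
A \emph{marked} $2$-category is one with a class of $1$-cells that contains the equivalences and is closed under composition. For a small marked $2$-category $A$ and any $2$-category $\C$, let $[A,\C]_w$ be the $2$-category of functors, $w$-natural transformations whose structure cells at marked $1$-cells are invertible, and modifications. We denote its hom-categories by $\Nat^A_w$ or $\Nat_w$. A lax transformation $\phi\colon X\to Y$ has cells $Y(f)\phi_a\Rightarrow\phi_{a'}X(f)$. Note that $[A,\C]_s=\Fun(A,\C)$ is a wide and locally full sub-$2$-category of $[A,\C]_w$. In particular, equivalences are strict.

The marked Gray product $A\otimes_lB$ is obtained from the Gray product by inverting the Gray cell of $(f,g)$ whenever $f$ or $g$ is marked. Its marking is generated by the cells $(f,1)$ and $(1,g)$ with $f,g$ marked. Inverting all Gray cells gives $A\otimes_sB:=A\times B$, and we put $A\otimes_cB:=B\otimes_lA$. As in \cite{Per26}, we obtain a monoidal category $\V_w$ of small marked $2$-categories, whose unit is terminal. Its coherences are inherited from the unmarked Gray product, since a marked functor out of an iterated product is a functor out of the unmarked product satisfying a condition. For the same reason, a monoid in $\V_s$ is also a monoid in $\V_l$.

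Call a functor $A\to[B,\C]_w$ \emph{admissible} if it takes marked $1$-cells to strict transformations. We use the following known results.

\begin{proposition}\label{prop:known}\
\begin{enumerate}
\item \cite[Cor.~2.3.6]{AHM26} Currying identifies $[A\otimes_wB,\C]_w$ with the full sub-$2$-category of admissible functors in $[A,[B,\C]_w]_w$, and preserves strict transformations. Exchanging the variables identifies the full sub-$2$-categories of admissible functors in $[A,[B,\C]_c]_l$ and in $[B,[A,\C]_l]_c$. Both identifications are natural in $A,B,\C$.
\item \cite[Section 2.1]{AHM26} The functor $[A,-]_w$ preserves finite products, acts on natural transformations by whiskering, and preserves adjunctions.
\item \cite[Thm.~A, Prop.~3.5.7]{AGH24} Unstraightening $Y\mapsto(\int Y\to A)$ extends to $[A,\Cat]_l$. It identifies $\Nat_l(Y,Z)$ with the category of functors $\int Y\to\int Z$ over $A$ that preserve cocartesian lifts of marked $1$-cells.
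\item \cite{AHM26} The partially lax limit $\Nat^A_l(*,Z)$ is a weighted limit of $Z$, for a weight that depends only on $A$.
\item \cite[Thm.~B]{AGH24} A strict transformation whose components have right adjoints has a right adjoint among lax transformations.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:basic}
Let $Y\colon A\to\Cat$ be a functor and $w\in\{s,l,c\}$.
\begin{enumerate}
\item The functor $\Nat_w(Y,-)\colon[A,\Cat]_w\to\Cat$ is right adjoint to $K\mapsto K\times Y$.
\item Its restriction to $\Fun(A,\Cat)$ is corepresentable. In particular, the inclusion $\Fun(A,\Cat)\to[A,\Cat]_w$ preserves weighted limits.
\item A $2$-cell of $[A,\Cat]_w$ is invertible if its components are.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $w=s$ is clear and the case $w=c$ is dual to $w=l$. For $w=l$ we use Proposition \ref{prop:known}(3). We have $\int(K\times Y)=K\times\int Y$. A functor out of it preserves the relevant cocartesian $1$-cells if and only if its restriction to each $\{k\}\times\int Y$ does. This gives (1). For (2), let $p\colon\int Y\to A$ be the projection and mark the cocartesian lifts of marked $1$-cells. Then $\Nat_l(Y,Z)$ is the partially lax limit of $Zp$. If $W$ is the weight from Proposition \ref{prop:known}(4), this functor of $Z$ is corepresented by the left Kan extension $p_!W$. Finally, (3) holds because a natural transformation between functors $\int Y\to\int Z$ is invertible once it is so on objects.
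\end{proof}

\subsection{Lawvere theories}
A \emph{Lawvere theory} is a small $2$-category $\T$ with finite products and an essentially surjective, product preserving functor $\theta\colon\F^{op}\to\T$. Its marking is generated by the equivalences and the image of $\theta$. The $2$-category $\Mod_w(\T)$ is the full sub-$2$-category of $[\T,\Cat]_w$ on the functors preserving finite products, and we write $UX:=X(1)$.

\begin{definition}[\cite{Per26}]
A \emph{$w$-commutativity} on $\T$ is an $E_1$-monoid structure in $\V_w$ whose unit is the object $1$ and whose multiplication $\mu$ preserves finite products in each variable.
\end{definition}

The $2$-category $\Mod_s(\T)$ is an accessible localization of $\Fun(\T,\Cat)$, and $U$ is a conservative right adjoint on it. For a category $K$, we call a colimit over $\F$ weighted by $n\mapsto K^n$ a \emph{$K$-coend}. The next lemma is classical for ordinary $2$-categories \cite{KL93}.

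\begin{lemma}\label{lem:coend}
The functor $U\colon\Mod_s(\T)\to\Cat$ preserves sifted colimits and $K$-coends. It is monadic, with monad $K\mapsto\int^{n\in\F}K^n\times\T(n,1)$.
\end{lemma}

\begin{proof}
The $K$-coend of $\F(a,-)$ is $K^a$, and $\F(a,-)\times\F(b,-)=\F(a+b,-)$. Since products in $\Cat$ are cocontinuous in each variable, $K$-coends commute with finite products. So do sifted colimits. Both are therefore computed pointwise in models, and $U$ is monadic. The formula follows because $K$ is the $K$-coend of the inclusion $\F\to\Cat$, and the free model on $n$ is $\T(n,-)$.
\end{proof}

\begin{lemma}\label{lem:transpose}
Let $D$ be a small $2$-category with only the equivalences marked, and put $\C=[D,\Cat]_c$. Then $\C$ has finite products, and exchanging variables identifies functors $D\to\Mod_l(\T)$ with product preserving functors $\T\to\C$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(2), products in $\C$ are computed in $\Fun(D,\Cat)$. By Proposition \ref{prop:known}(1), functors $D\to\Mod_l(\T)$ correspond to admissible functors $G\colon\T\to\C$ that preserve products at each object of $D$. Such a $G$ preserves products. Conversely, if $G$ preserves products, then $G\theta$ is determined by $G(1)$ and so factors through $\Fun(D,\Cat)$. Hence $G$ is admissible and preserves products at each object of $D$.
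\end{proof}

\section{Lax Day convolution and commutativity}

In this section $w$ is arbitrary, and we omit it from $\otimes_w$, $\V_w$ and $[-,-]_w$.

\subsection{The Day convolution operad}
We obtain the operad inside a monoidal $2$-category, by a form of the monoidal Grothendieck construction; compare \cite{MV20}.

\begin{proposition}\label{prop:E}
Let $\T$ be any monoid in $\V$, and let $\C$ be a symmetric monoidal $2$-category. There is a monoidal $2$-category $\E$ with the following description.
\begin{itemize}
\item Its objects are triples $(A,a,X)$ with $a\colon A\to\T$ in $\V$ and $X\colon A\to\C$.
\item The category $\Hom_{\E}((A,a,X),(B,b,Y))$ lies over the space of maps $u\colon A\to B$ in $\V_{/\T}$, with fibres $\Nat^A_w(X,Yu)$.
\item The tensor product is $(A\otimes B,\mu(a\otimes b),X\boxtimes Y)$. Here $X\boxtimes Y$ is the pointwise tensor product of the restrictions of $X$ and $Y$ along the projections $A\leftarrow A\otimes B\to B$.
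\end{itemize}
\end{proposition}

\begin{proof}
As $[A,-]$ preserves products, $A\mapsto[A,\C]^{op}$ is a functor $\V^{op}\to\CMon(\Cat_2)$. The pointwise monoidal structure on the target is cocartesian, and the unit of $\V^{op}$ is initial. Now any functor from a unital $\infty$-operad to a cocartesian one extends uniquely to a map of $\infty$-operads \cite[Prop.~2.4.3.9]{Lur17}. We thus obtain a lax monoidal functor $\V^{op}\to(\Cat_2,\times)$. Its structure maps are induced by the projections, so they are the functors $\boxtimes$.

The slice $\V_{/\T}$ is monoidal, and so is its forgetful functor to $\V$ \cite[Section 2.2.2]{Lur17}. Put $\mathcal B=(\V_{/\T})^{op}$. The composite lax monoidal functor $\mathcal B\to(\Cat_2,\times)$ amounts to a functor $\mathcal B^\otimes\to\Cat_2$ that takes a tuple of objects to the product of their values \cite[Prop.~2.4.2.5]{Lur17}. Its unstraightening \cite{Nui24} is a cocartesian fibration of $2$-categories over $\mathcal B^\otimes$, and hence over $\Delta^{op}$. The fibre over $[n]$ is the $n$-th power of the fibre over $[1]$. So this is a monoidal $2$-category, and we let $\E$ be its opposite.
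\end{proof}

We identify a functor $Z\colon\T\to\C$ with the object $(\T,\id,Z)$. As $\id_{\T}$ is terminal in $\V_{/\T}$,
\begin{equation}\label{eq:hom}
\Hom_{\E}((A,a,X),Z)\simeq\Nat^A_w(X,Za).
\end{equation}
This gives the Day convolution for the Gray product.

\begin{corollary}\label{cor:day}
The $2$-category $[\T,\C]$ is a full sub-$2$-category of $\E$. It therefore underlies an $(\infty,2)$-operad with $\Mul(X_1,\dots,X_n;Z)\simeq\Nat_w(X_1\boxtimes\dots\boxtimes X_n,Z\mu_n)$.\qed
\end{corollary}

\subsection{Closed structure}
From now on $\C=(\Cat,\times)$. For $Z\colon\T\to\Cat$, let $\widetilde Z\colon\T\to[\T,\Cat]$ be the currying of $Z\mu$. For an object $E=(B,b,Y)$ of $\E$, define $Z^E$ to be the composite
$$\T\xrightarrow{\ \widetilde Z\ }[\T,\Cat]\xrightarrow{\ b^*\ }[B,\Cat]\xrightarrow{\Nat_w(Y,-)}\Cat.$$
For models $Y$ and $Z$, the functor $Z^Y$ is the model $\underline{\Hom}_w(Y,Z)$ of \cite{Per26}.

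\begin{proposition}\label{prop:exp}\
\begin{enumerate}
\item There is a $1$-cell $\ev\colon Z^E\otimes E\to Z$, natural in $Z$, which induces an equivalence $\Hom_{\E}(D,Z^E)\simeq\Hom_{\E}(D\otimes E,Z)$ for every $D\in\E$.
\item If $\mu$ is a $w$-commutativity on a Lawvere theory and $Z$ is a model, then $Z^E$ is a model.
\item The functor $Z\mapsto Z^E$ preserves strict transformations. For $u\colon B'\to B$ and $E'=(B',bu,Yu)$, the transformation $Z^E\to Z^{E'}$ induced by $E'\to E$ is strict, and its components are given by restriction along $u$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma \ref{lem:basic}(1) and Proposition \ref{prop:known}(2), postcomposition with $-\times Y$ and with $\Nat_w(Y,-)$ is an adjunction
\begin{equation}\label{eq:adj}
[A,\Cat]\rightleftarrows[A,[B,\Cat]]
\end{equation}
for every $A$. Its counit is given by whiskering, so it is compatible with restriction in $A$. The left adjoint takes values in admissible functors, and by naturality of currying it corresponds to $X\mapsto X\boxtimes Y$. Taking $A=\T$, we let $\ev$ be the uncurrying of the counit at $b^*\widetilde Z$. For $D=(A,a,X)$, equation \eqref{eq:hom} and currying then identify the functor $f\mapsto\ev\circ(f\otimes E)$ with
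$$\Nat^A_w(X,Z^Ea)\to\Hom_{[A,[B,\Cat]]}\big(X(-)\times Y,\ b^*\widetilde Za\big).$$
This is the equivalence given by the adjunction \eqref{eq:adj}.

(2) The functor $b^*\widetilde Z$ takes the projections $n\to1$ to strict transformations. These form a product cone in $\Fun(B,\Cat)$, because each $Z\mu(-,t)$ preserves products. Now apply Lemma \ref{lem:basic}(2).

(3) Restriction, currying and postcomposition all preserve strict transformations. The map $Z^E\to Z^{E'}$ is adjoint to the restriction of $\ev$ along $1\otimes u$. It is therefore the whiskering of $b^*\widetilde Z$ with the natural transformation $\Nat^B_w(Y,-)\to\Nat^{B'}_w(Yu,u^*-)$.
\end{proof}

\begin{theorem}\label{thm:closed}
Let $\T$ be a Lawvere theory with a $w$-commutativity. The models span an $(\infty,2)$-operad $\Mod_w(\T)^\otimes$, and composition with $\ev$ gives equivalences
$$\Mul(X_1,\dots,X_n;\underline{\Hom}_w(Y,Z))\simeq\Mul(X_1,\dots,X_n,Y;Z)\qquad(n\ge0).$$
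For $w=s$ this operad is a biclosed monoidal $2$-category with unit $\T(1,-)$.
\end{theorem}

\begin{proof}
The first statement is Corollary \ref{cor:day} together with Proposition \ref{prop:exp}(1) and (2).

For $w=s$ we follow Day's reflection argument \cite{Day72}. Call a $1$-cell of $\E$ \emph{local} if $\Hom_{\E}(-,Z)$ inverts it for every model $Z$. By \eqref{eq:hom}, every object $(A,a,X)$ has a local $1$-cell to a model, namely to the reflection of the left Kan extension $a_!X$. For the unit of $\E$ this model is $\T(1,-)$. As the cartesian product is symmetric, the proof of Proposition \ref{prop:exp} also shows that $\Hom_{\E}(E\otimes-,Z)$ is represented by a model. Hence local $1$-cells are closed under tensor products.

Given a tuple of models and a map in $\Delta^{op}$, take its cocartesian lift in $\E^\otimes$ and follow it by local $1$-cells to models in each component. By the previous paragraph, the result is cocartesian in $\Mod_s(\T)^\otimes$. So the operad is monoidal, and we have exhibited both internal homs.
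\end{proof}

\begin{example}\label{ex:nounit}
Let $\T$ be the theory of symmetric monoidal categories and $w=l$. We claim that even the functor of nullary maps $\Mul(;Z)=UZ$ is not corepresentable. Suppose that an object $i$ of a model $I$ corepresents it. Then there is a lax monoidal functor $f$ from $I$ to the discrete model $(\mathbb N,+)$ with $f(i)=1$, and necessarily $f(i\otimes i)=2$. Both $n\mapsto n$ and $n\mapsto n^2$ are lax monoidal functors from the discrete model to the poset $(\mathbb N,\le,+)$. Their composites with $f$ agree at $i$ but not at $i\otimes i$, a contradiction.
\end{example}

\section{Fox's theorem}

Let $\T$ be a Lawvere theory with a $w$-commutativity $\mu$, where $w\in\{s,l\}$. In both cases $\T$ is a monoid in $\V_l$. We form $\E$ using lax transformations, and put $Q:=\underline{\Hom}_l(*,-)$.

\subsection{The comonad}

\begin{theorem}\label{thm:comonad}
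The functor $Q$ is a comonad on $\Mod_l(\T)$, which restricts to a comonad on $\Mod_s(\T)$. On underlying categories, the counit $\epsilon$ takes an internal algebra to its underlying object, and the comultiplication $\delta$ is
\begin{equation}\label{eq:delta}
\mu^*\colon\Nat_l^{\T}(*,Z)\to\Nat_l^{\T\otimes_l\T}(*,Z\mu)\simeq UQQZ.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:hom} and Lemma \ref{lem:basic}(2), the model $*$ is terminal in $\E$, so it has a unique monoid structure. Hence $-\otimes *$ is a monad on $\E$, and precomposition with it is a comonad on $\Fun(\E^{op},\Cat)$. By Proposition \ref{prop:exp}, this comonad takes the presheaf represented by a model $Z$ to the one represented by the model $QZ$. It therefore restricts to the full sub-$2$-category $\Mod_l(\T)$.

The counit and comultiplication are induced by the unit and multiplication of $*$. These are $1$-cells of the form considered in Proposition \ref{prop:exp}(3), lying over the unit and multiplication of $\T$. So $\epsilon$ and $\delta$ have the stated form and have strict components, and $Q$ preserves strict homomorphisms. Since $\Mod_s(\T)$ is a locally full sub-$2$-category of $\Mod_l(\T)$, the comonad restricts to it.
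\end{proof}

\subsection{Idempotence}
The comonad is \emph{idempotent} if $\delta$ is invertible. As $\delta$ is strict, this can be checked after applying $U$. In \cite[Section 3.5]{Per26}, a $(2,2)$-theory is called $w$-idempotent when it agrees with its Kronecker square. We use the corresponding universal property among $(\infty,2)$-categories.

\begin{definition}\label{def:idempotent}
A $w$-commutativity $\mu$ is \emph{idempotent} if, for every $2$-category $\C$ with finite products, restriction along $\mu$ is an equivalence from the space of product preserving functors $\T\to\C$ to the space of functors $\T\otimes_w\T\to\C$ that preserve finite products in each variable.
\end{definition}

\begin{proposition}\label{prop:idempotent}
If $\mu$ is idempotent, then so is $Q$.
\end{proposition}

\begin{proof}
Let $\mathcal N\subset[\T\otimes_w\T,\Cat]_l$ be the full sub-$2$-category of functors preserving products in each variable. By Lemma \ref{lem:transpose}, applied in each variable, functors $D\to\mathcal N$ correspond to functors $\T\otimes_w\T\to[D,\Cat]_c$ preserving products in each variable. By the hypothesis and the Yoneda lemma, $\mu^*\colon\Mod_l(\T)\to\mathcal N$ is an equivalence. For $w=l$ this shows that \eqref{eq:delta} is invertible.

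For $w=s$ we also need that $[\T\times\T,\Cat]_l\to[\T\otimes_l\T,\Cat]_l$ is fully faithful. A functor from $D$ to the target lifts, and then uniquely, exactly when its transpose $\T\otimes_l\T\to[D,\Cat]_c$ inverts all Gray cells. By Lemma \ref{lem:basic}(3), this is a condition on the objects of $D$, which proves the claim.
\end{proof}

For the exact criterion we need some free models. By Lemma \ref{lem:basic}(2), followed by left Kan extension and reflection into models, the functors $UQ$ and $UQQ$ on $\Mod_s(\T)$ are corepresented by models $P$ and $P^{(2)}$. Their \emph{generators} are the images of the universal elements under the counits $UQ\to U$ and $UQQ\to U$. If $w=s$, then $\widetilde Z$ takes values in $\Mod_s(\T)$. In that case $Q\simeq\underline{\Hom}_s(P,-)$ and $P^{(2)}\simeq P\otimes P$.

\begin{lemma}\label{lem:terminal}\
\begin{enumerate}
\item An internal algebra of $X$ whose underlying object is terminal is a terminal object of $\IntAlg(X)$.
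\item The generator of $P$ is terminal.
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct slices. The hom-categories of a colax arrow $2$-category $[[1],\C]_c$ are comma categories. In particular, if $*$ is terminal in $\C$ and $a\colon *\to c$ is a $1$-cell, then $\Hom(\id_*,a)\simeq\C(*,c)_{/a}$. Put
$$\Gamma:=\Hom(\id_*,-)\colon[[1],\Cat]_c\to\Cat.$$
By Lemma \ref{lem:basic}(1), this is right adjoint to the constant diagram functor.

Let $A\colon *\to X$ be an internal algebra with underlying object $a$. By Lemma \ref{lem:transpose}, it corresponds to a product preserving functor $A'\colon\T\to[[1],\Cat]_c$. Then $X_{/A}:=\Gamma A'$ is a model. Evaluation at the target gives a strict homomorphism $\pi\colon X_{/A}\to X$ lying over the projection $(UX)_{/a}\to UX$. By Proposition \ref{prop:known}(1) and (2),
$$\IntAlg(X_{/A})\simeq\Hom_{[[1],[\T,\Cat]_l]_c}(\id_*,A)\simeq\IntAlg(X)_{/A},$$
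compatibly with $\pi$ and with passing to underlying objects.

(1) If $a$ is terminal, then $\pi$ is an equivalence. Hence so is $\IntAlg(X)_{/A}\to\IntAlg(X)$.

(2) Let $G$ be the universal algebra in $P$, with underlying object $g$. The internal algebra $\id_G$ of $P_{/G}$ is classified by a section of $\pi$ that takes $g$ to $\id_g$. This section is a cocone from the identity of $UP$ to $g$ whose component at $g$ is invertible.
\end{proof}

\begin{theorem}\label{thm:criterion}
The comonad $Q$ is idempotent if and only if the generator of $P^{(2)}$ is terminal. Its counit is invertible if and only if $\id_1$ is terminal in $\T(1,1)$.
\end{theorem}

\begin{proof}
If $Q$ is idempotent, then $P^{(2)}\simeq P$. If $\epsilon$ is invertible, then $\T(1,-)\simeq P$. Both equivalences preserve generators, so both conditions are necessary by Lemma \ref{lem:terminal}(2).

Suppose that the generator of $P^{(2)}$ is terminal. The transformations $U\epsilon Q$ and $UQ\epsilon$ from $UQQ$ to $UQ$ take the universal element to two internal algebras on this generator. By Lemma \ref{lem:terminal}(1) these algebras are equivalent, so $U\epsilon Q\simeq UQ\epsilon$ by the Yoneda lemma. Using naturality of $\epsilon$, we get
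$$U(\delta\circ\epsilon Q)\simeq U(\epsilon QQ\circ Q\delta)\simeq U(Q\epsilon Q\circ Q\delta)\simeq\id.$$
Since also $\epsilon Q\circ\delta\simeq\id$, the map $\delta$ is invertible.

Suppose that $\id_1$ is terminal. By Proposition \ref{prop:known}(5), the terminal objects of the categories $\T(1,n)$ form a lax transformation $*\to\T(1,-)$. It is an internal algebra, because marked $1$-cells preserve these terminal objects. Let $h\colon P\to\T(1,-)$ classify it, and let $k\colon\T(1,-)\to P$ classify the generator. Then $hk\simeq\id$, and $kh\simeq\id$ by Lemma \ref{lem:terminal}. As $k$ corepresents $U\epsilon$, the counit is invertible.
\end{proof}

\subsection{The Fox theory}
Let $\Coalg(Q)$ be the $2$-category of coalgebras for $Q$ on $\Mod_s(\T)$. Let $P_n$ be the $n$-fold coproduct of $P$, which corepresents $\IntAlg(-)^n$.

\begin{theorem}\label{thm:foxtheory}
There is a Lawvere theory $\Ss$ and an equivalence $\Coalg(Q)\simeq\Mod_s(\Ss)$ over $\Cat$. Moreover $\Ss(n,1)\simeq UP_n$, with the projections corresponding to the generators.
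\end{theorem}

\begin{proof}
As $UQ$ is corepresentable, $Q$ is accessible and preserves weighted limits. So the conservative functor $V\colon\Coalg(Q)\to\Mod_s(\T)$ creates weighted limits as well as weighted colimits. The underlying category of $\Coalg(Q)$ is accessible, being a weighted limit of accessible categories and functors. Hence $UV$ has a left adjoint $F$, and the adjunction is enriched because $UV$ preserves cotensors. By Lemma \ref{lem:coend}, $UV$ preserves sifted colimits and $K$-coends. In particular, it is monadic.

Let $\Ss^{op}$ be the full sub-$2$-category on the coalgebras $Fn$ with $n\in\F$. The restricted Yoneda embedding is a functor $\Coalg(Q)\to\Mod_s(\Ss)$ over $\Cat$. The induced map of monads is invertible on finite sets by construction. Both monads preserve $K$-coends, so it is invertible on every category $K$. The functor is therefore an equivalence of underlying categories \cite[Cor.~4.7.3.16]{Lur17}. It preserves cotensors, so it is an equivalence of $2$-categories. Finally, using the cofree coalgebra $QX$ we obtain
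$$\Hom_s(VFn,X)\simeq\Hom_{\Coalg(Q)}(Fn,QX)\simeq\IntAlg(X)^n,$$
and so $VFn\simeq P_n$.
\end{proof}

\section{Lax idempotent theories}

In this section $\Ss$ is any Lawvere theory, with monad $(S,\eta,m)$ on $\Cat$. The monad is \emph{lax idempotent} if $m_K$ is left adjoint to $\eta_{SK}$ for every $K$ \cite{AB26}. All homomorphisms are strict, and we denote a model by its underlying category.

The category $S_n:=\Ss(n,1)$ is the free model on the projections $x_1,\dots,x_n$, and we write $x$ for the generator of $S_1$. For a model $B$ and $b\in B^n$, let $e_b\colon S_n\to B$ be the homomorphism $\beta\mapsto\beta(b)$. For $\beta\in S_n$ put
$$W_i(\beta):=\Map(x_i,\beta),\qquad W(\beta):=(W_i(\beta))_i\in\Spc^n,\qquad I(\beta):=\{i\mid W_i(\beta)\neq\emptyset\}.$$
We say that $\Ss$ \emph{has a cospan} if there is a diagram $x_1\xrightarrow{\iota_1}\alpha\xleftarrow{\iota_2}x_2$ in $S_2$. By substituting variables, this holds if and only if some $I(\beta)$ has at least two elements.

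For $R\in\{*,[1],\F\}$, let $\T_R^{op}$ be the $2$-category of the categories $R^n$ and the functors preserving finite coproducts. Then $\T_R(n,1)=R^n$, the generators are the basis vectors, and substitution is given by $\beta(\gamma_1,\dots,\gamma_m)=\coprod_j\beta_j\cdot\gamma_j$. A \emph{full subtheory} of $\T_R$ is a theory with a morphism to $\T_R$ that is fully faithful on hom-categories. It amounts to a family of full subcategories of the $R^n$ that contain the basis vectors and are closed under substitution.

\begin{theorem}\label{thm:class}
The following are equivalent.
\begin{enumerate}
\item The monad $S$ is lax idempotent.
\item For some $R\in\{*,[1],\F\}$, the theory $\Ss$ is a full subtheory of $\T_R$, and it has a cospan if $R=\F$.
\item For some $R\in\{*,[1],\F\}$, there are fully faithful functors $S_n\to R^n$, $n\ge0$, taking the generators to the basis vectors, and $\Ss$ has a cospan if $R=\F$.
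\end{enumerate}
\end{theorem}

No compatibility between the functors in (3) is required. Together with Theorem \ref{thm:foxtheory}, this gives the criterion of Theorem D. The implication (2)$\Rightarrow$(3) is clear. We prove (3)$\Rightarrow$(1) in \ref{sub:sufficient}, and (1)$\Rightarrow$(2) in \ref{sub:nocospan} and \ref{sub:cospan}.

\subsection{Kan extensions and coproducts}\label{sub:sufficient}

\begin{lemma}\label{lem:kan}
The monad $S$ is lax idempotent if and only if every $e_b$ is a left Kan extension from the generators, not necessarily pointwise. That is, for every model $B$, every $b\in B^n$ and every functor $g\colon S_n\to B$, restriction is an equivalence
\begin{equation}\tag{K}\label{eq:K}
\Map(e_b,g)\xrightarrow{\ \simeq\ }\prod_{i=1}^n\Map_B(b_i,g(x_i)).
\end{equation}
\end{lemma}

\begin{proof}
Let $a\colon SB\to B$ be the structure map, and put $\bar f:=a\circ Sf$ for $f\colon K\to B$. We use the usual criterion that a candidate unit and counit yield an adjunction as soon as both triangle composites are invertible.

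Suppose that $m_K\dashv\eta_{SK}$, with unit $\nu$. As $m_K\eta_{SK}\simeq\id$, the adjunction is reflective, so $m_K\nu$ and $\nu\eta_{SK}$ are invertible. Thus $\lambda:=\nu\cdot S\eta_K\colon S\eta_K\Rightarrow\eta_{SK}$ has $m_K\lambda$ and $\lambda\eta_K$ invertible. For $g\colon SK\to B$ we obtain a map $a\cdot Sg\cdot\lambda\colon\overline{g\eta}\to g$, natural in $g$. It is invertible after restriction along $\eta$, and it is invertible when $g$ is a homomorphism. So $f\mapsto\bar f$ is left adjoint to restriction along $\eta$. Taking $K=n$ gives \eqref{eq:K}.

Conversely, assume \eqref{eq:K}. By Lemma \ref{lem:coend}, restriction along $\eta_K$ is the map of ends
$$\int_n\Fun(K^n,\Fun(S_n,B))\to\int_n\Fun(K^n,B^n),$$
and the components of $\bar f$ in $\Fun(S_n,B)$ are homomorphisms. Mapping spaces in ends and in functor categories are limits of mapping spaces. So \eqref{eq:K} shows that every $\bar f$ is a left Kan extension of $f$. Now let $B=SK$. Since $\id_{SB}=\overline{\eta_B}$, the equivalence $\eta_B\simeq\eta_Bm_K\eta_B$ extends to a map $\nu\colon\id\Rightarrow\eta_Bm_K$. Then $m_K\nu$ is an endomorphism of the Kan extension $m_K=\overline{\id_B}$ whose restriction is invertible, so it is invertible. Hence $m_K\dashv\eta_{SK}$.
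\end{proof}

Any product preserving $2$-functor takes models to models. We apply this to cotensors, to the classifying space $|B|$, to the set of components $\pi_0B$, to the idempotent completion $\widehat B$, and to the free completion $\sInd(B)$ under small sifted colimits. The last one preserves finite products because a functor preserves sifted colimits if it does so in each variable. The inclusions $B\subset\widehat B\subset\sInd(B)$ are fully faithful homomorphisms, and $\Map(b,-)$ preserves sifted colimits in $\sInd(B)$ for $b\in\widehat B$. Condition \eqref{eq:K} extends to locally small models such as $\sInd(B)$, since $b$ and $g$ land in a small full submodel.

If $x$ is terminal in $S_1$, every operation $\beta$ comes with a natural map $t\colon\beta(c,\dots,c)\to c$ in every model, and homomorphisms preserve it. The next lemma uses Par\'e's observation that one triangle identity gives an adjoint after splitting an idempotent.

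\begin{lemma}\label{lem:coproducts}
Suppose that $x$ is terminal in $S_1$ and that $\Ss$ has a cospan. Then idempotent complete models have binary coproducts, and homomorphisms between them preserve these.
\end{lemma}

\begin{proof}
Consider the maps
$$\Map(a,c)\times\Map(a',c)\to\Map(\alpha(a,a'),c)\to\Map(a,c)\times\Map(a',c),$$
given by $(f,f')\mapsto t\circ\alpha(f,f')$ and by restriction along $\iota_1,\iota_2$. The composite is postcomposition with $t\iota_1$ and $t\iota_2$. These come from endomorphisms of $x$, so the composite is the identity, naturally in $c$. Hence $a\sqcup a'$ exists as a retract of $\alpha(a,a')$. The section and the retraction are built from $\iota_1,\iota_2,t$ and the coprojections. So for a homomorphism $h$, the comparison map $ha\sqcup ha'\to h(a\sqcup a')$ is a retract of the equivalence $\alpha(ha,ha')\to h\alpha(a,a')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}, (3)$\Rightarrow$(1)]
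If $R=*$, then $x_1\simeq x_2$. So every model is empty or terminal, and \eqref{eq:K} holds. Otherwise regard $S_n$ as a full subcategory of $R^n$, and $[1]$ as the category of sets with at most one element. Then $x$ is terminal and $W(\beta)=\beta$. We show that the canonical cocone exhibits $\beta(b)$ as $\coprod_i\beta_i\cdot b_i$. This says that $e_b$ is a pointwise left Kan extension.

For a generator $\beta$ there is nothing to prove. Let $\beta=0$, and let $\beta'$ be its image in $S_{n+1}$. We claim that there is a map $\beta'\to x_{n+1}$. For $n=0$ this holds because $x$ is terminal. For $n\ge1$ we have $\beta'=0$, because $S_n\to S_{n+1}$ has a retraction taking generators to generators. Evaluating the map at $(b,c)$ gives a map $\beta(b)\to c$, natural in $c$. Its component at $c=\beta(b)$ comes from an endomorphism of $0\in S_n$, so it is the identity. Thus $\beta(b)$ is initial.

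For any other $\beta$, either $R=\F$ or $I(\beta)$ has at least two elements, so $\Ss$ has a cospan. We have $\beta=\coprod_i\beta_i\cdot x_i$ in $R^n$, and hence in its full subcategory $\widehat{S_n}$. By Lemma \ref{lem:coproducts}, the homomorphism $\widehat{S_n}\to\widehat B$ preserves this coproduct.
\end{proof}

\subsection{Theories without a cospan}\label{sub:nocospan}
In this subsection and the next we assume \eqref{eq:K}. Note that $e_b$ is then determined by $b$ and the \emph{category} $B$, so it is the same for any two model structures on $B$. The first lemma holds whether or not there is a cospan.

\begin{lemma}\label{lem:consequences}\
\begin{enumerate}
\item The object $x$ is terminal in $S_1$.
\item If $i\notin I(\beta)$, then in every model $\beta$ inverts all morphisms in the $i$-th variable.
\item Either $\Ss\simeq\F^{op}$, or every nonempty model is weakly contractible.
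\item If $I(\beta)=\emptyset$ for some $\beta$, then $\widehat B$ has an initial object for every nonempty model $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:K}, $\id_x$ extends to a map from $e_x=\id$ to the constant functor at $x$.

(2) Let $u\colon b\to b'$ be a morphism of $B^n$ that is the identity outside the $i$-th entry. It gives a natural transformation $H\colon[1]\times S_n\to B$ from $e_b$ to $e_{b'}$. Let $\chi\colon S_n\to[1]$ be the functor with $\chi(\gamma)=1$ if and only if $i\in I(\gamma)$, and put $g(\gamma):=H(\chi(\gamma),\gamma)$. Then $H$ factors as
$$e_b\xrightarrow{\ p\ }g\xrightarrow{\ q\ }e_{b'},$$
and $q$ is invertible at every generator. By \eqref{eq:K}, these inverses extend to a map $r\colon e_{b'}\to g$, and $qr\simeq\id$ and $rqp\simeq p$. At $\beta$, the map $p$ is the identity and $q$ is $\beta(u)$. So $\beta(u)$ is invertible.

(3) Let $B$ be a nonempty model that is not weakly contractible. For some $k\ge1$, the set $D=\pi_0\Map(\partial\Delta^k,|B|)$ has at least two elements, and it is a discrete model. For $D$, condition \eqref{eq:K} says that $D^{\pi_0S_n}\to D^n$ is a bijection. So $n\to\pi_0S_n$ is a bijection, and taking components defines a morphism of theories $\Ss\to\F^{op}$. This gives the category $S_n$ a second model structure. Comparing the two, the identity of $S_n$ is equivalent to the composite $S_n\to n\to S_n$. Thus $S_n\simeq n$.

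(4) By (2) and (3), the functor $c\mapsto\beta(c,\dots,c)$ on $B$ is constant, say at $z$. The maps $t\colon z\to c$ exhibit the terminal functor $B\to\Spc$ as a retract of $\Map(z,-)$. It is therefore corepresentable in $\widehat B$.
\end{proof}

\begin{proposition}\label{prop:nocospan}
If $\Ss$ has no cospan, then it is a full subtheory of $\T_{[1]}$.
\end{proposition}

\begin{proof}
This is true for $\F^{op}$, so we may assume that nonempty models are weakly contractible. Every $I(\beta)$ has at most one element. If none were empty, $I$ would be constant on the connected category $S_2$, whereas $I(x_1)\ne I(x_2)$. So Lemma \ref{lem:consequences}(4) applies.

We claim that the functors $I\colon S_n\to[1]^n$ commute with substitution. Let $\gamma=\beta(\gamma_1,\dots,\gamma_m)$ in $S_n$. By Lemma \ref{lem:consequences}(2) and connectedness, changing the arguments outside $I(\beta)$ does not change the value of $\beta$ up to equivalence. If $I(\beta)=\{j\}$, we obtain maps
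$$\gamma_j\to\gamma\simeq\beta(\gamma_j,\dots,\gamma_j)\to\gamma_j,$$
so $I(\gamma)=I(\gamma_j)$. If $I(\beta)=\emptyset$, then a map $x_i\to\gamma$ would give a map $x_i\to\beta(x_{n+1},\dots,x_{n+1})\to x_{n+1}$ in $S_{n+1}$. This is excluded, so $I(\gamma)=\emptyset$. The claim follows.

As $\T_{[1]}$ is locally posetal, there are no coherences to check, and $I$ is a morphism of theories. It lands in the full subtheory $\T_\bot$ on the basis vectors and zero. Every category $B$ with an initial object is a model of $\T_\bot$, since $B^n$ is the category of functors $\T_\bot(n,1)\to B$ preserving the initial object. So if $S_n$ is nonempty, $\widehat{S_n}$ has a second model structure. Comparing the two, the inclusion $S_n\to\widehat{S_n}$ factors through $I$. Thus $\Map(\beta,\gamma)$ is a retract of $\Map(I(\beta),I(\gamma))$. The latter is empty or contractible, so $I$ is fully faithful.
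\end{proof}

\subsection{Theories with a cospan}\label{sub:cospan}
We now fix a cospan $(\alpha,\iota_1,\iota_2)$. It makes the Kan extensions pointwise.

\begin{lemma}\label{lem:pointwise}
For every model $B$, every $\beta\in S_n$, $b\in B^n$ and $c\in B$, the canonical map
\begin{equation}\label{eq:pointwise}
\Map_B(\beta(b),c)\to\prod_i\Map\big(W_i(\beta),\Map_B(b_i,c)\big)
\end{equation}
is an equivalence. If $I(\beta)\neq\emptyset$, then $\beta$ is a retract in $\widehat{S_n}$ of a nonempty finite coproduct of generators.
\end{lemma}

\begin{proof}
Put $J=\coprod_iW_i(\beta)$. We claim that the diagram $J\to n\xrightarrow{b}B$ has a colimit in $\sInd(B)$. Suppose that $J$ is nonempty. Then $J$ is the colimit of the nonempty finite sets mapping to it. These form a nonempty category with binary coproducts, which is therefore sifted. As $\sInd(B)$ has binary coproducts by Lemma \ref{lem:coproducts}, the colimit exists as a sifted colimit of nonempty finite coproducts of the $b_i$. Suppose that $J$ is empty. Then $\widehat B$ has an initial object by Lemma \ref{lem:consequences}(4), since $B$ contains $\beta(b)$. This object remains initial in $\sInd(B)$, because sifted categories are weakly contractible.

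So the pointwise left Kan extension of $b$ exists in $\sInd(B)$, and by \eqref{eq:K} it is $e_b$. This proves the first statement. For the second, take $B=S_n$ and $b=(x_1,\dots,x_n)$. Then $\beta$ is a sifted colimit of nonempty finite coproducts of generators, and $\Map(\beta,-)$ preserves this colimit. So $\id_\beta$ factors through one of the coproducts.
\end{proof}

In particular, $W$ is fully faithful on $S_n$. By passing to retracts, so is $W\colon\widehat{S_n}\to\Spc^n$. It remains to find its image.

\begin{proposition}\label{prop:cospan}
If the two maps $\iota_1,\iota_2\colon x\to\alpha(x,x)$ in $S_1$ are homotopic, then $\Ss$ is a full subtheory of $\T_*$ or $\T_{[1]}$. Otherwise it is a full subtheory of $\T_{\F}$.
\end{proposition}

\begin{proof}
Suppose that $\iota_1\simeq\iota_2$. By the proof of Lemma \ref{lem:coproducts}, the two projections $\Map(a,c)^2\to\Map(a,c)$ are homotopic in any model. So every model is a poset, and \eqref{eq:pointwise} says that $\beta(b)=\bigvee_{i\in I(\beta)}b_i$. If $x_1\le x_2$ in $S_2$, then every model has at most one element, and $\Ss$ is a full subtheory of $\T_*$. Otherwise $x_j\le\bigvee_{i\in M}x_i$ forces $j\in M$, as we see by substituting $x_1$ for $x_j$ and $x_2$ for all other variables. So the functors $I\colon S_n\to[1]^n$ are fully faithful and commute with substitution.

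Now suppose that $\iota_1\not\simeq\iota_2$, and let $n\ge1$. By iterating $\alpha$ we find an object $s\in S_n$ with maps $j_i\colon x_i\to s$ for all $i$. Put $d_0=\alpha(s,s)$. The two maps $\iota_1j_i,\iota_2j_i\colon x_i\to d_0$ are not homotopic. Indeed, after substituting $x$ for all variables and composing with $\alpha(t,t)$, they become $\iota_1$ and $\iota_2$. So the tuple $(2,\dots,2)$ of two-element sets is a retract of $W(d_0)$.

For a nonzero $k\in\F^n$, put $c_k=\coprod_ik_i\cdot x_i\in\widehat{S_n}$. The coprojections define a map $\kappa\colon k\to W(c_k)$ in $\Spc^n$. For every $d\in\widehat{S_n}$, the map
$$\kappa^*\colon\Map(W(c_k),W(d))\to\Map(k,W(d))$$
is an equivalence, since both sides are $\Map(c_k,d)$. Taking $d=d_0$ and passing to the retract shows that $\kappa$ is bijective on components. So it has a retraction $r$. Taking $d=c_k$, the relation $\kappa r\kappa\simeq\kappa$ gives $\kappa r\simeq\id$. Thus $W(c_k)\simeq k$.

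By Lemma \ref{lem:pointwise}, every $W(\beta)$ is zero or a retract of some $k$. So $W$ identifies $S_n$ with a full subcategory $C_n\subset\F^n$, takes the generators to the basis vectors, and identifies $\widehat{S_n}$ with $\F^n$ or $\F^n\setminus\{0\}$. For $n=0$, full faithfulness of $W$ identifies $S_0$ with a full subcategory $C_0$ of $\F^0=*$. The inclusion $\widehat{S_n}\to\F^n$ preserves all finite coproducts that exist, because $\F^n\setminus\{0\}$ has no initial object. By \eqref{eq:pointwise}, each homomorphism $C_m\to C_n$ is therefore the restriction of the coproduct preserving functor $\F^m\to\F^n$ with the same values on generators.

Hence the $C_n$ form a full subtheory $\Ss'$ of $\T_{\F}$. Consider the functors $\Ss(-,1)$ and $\Ss'(-,1)$ to $\Cat$. Both take $n$ to $C_n$. Both are fully faithful on hom-categories, since they take $1$-cells to left Kan extensions from the generators. We have just seen that they have the same image in each $\Fun(C_m,C_n)$. So $\Ss\simeq\Ss'$.
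\end{proof}

Propositions \ref{prop:nocospan} and \ref{prop:cospan} complete the proof of Theorem \ref{thm:class}.

\subsection{Examples}

\begin{corollary}\label{cor:eleven}
Exactly eleven Lawvere theories have a lax idempotent monad and idempotent complete hom-categories. Splitting idempotents in any theory with a lax idempotent monad gives one of them. Every theory with a lax idempotent monad is the Fox theory of a strictly commutative theory, namely of itself.
\end{corollary}

\begin{proof}
There are two full subtheories of $\T_*$, according to whether $S_0$ is empty. For the other theories of Theorem \ref{thm:class}, the nonzero objects of $\widehat{S_n}$ are the basis vectors, or all nonzero objects of $[1]^n$, or all nonzero objects of $\F^n$. Independently, zero is an $n$-ary operation for no $n$, for all $n\ge1$ only, or for all $n\ge0$. All nine combinations are closed under substitution.

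The tensor product of categories with finite coproducts gives $R^m\otimes R^n\simeq R^{mn}$, and so a strict commutativity on $\T_R$. It restricts to full subtheories, since $\mu(f,1)$ and $\mu(1,f)$ are powers of $f$. In each of them $\id_1$ is terminal, so the counit of $Q$ is invertible by Theorem \ref{thm:criterion}.
\end{proof}

The nine theories ask for nothing, for binary joins in a poset, or for binary coproducts. In addition they ask for an initial object never, in nonempty models, or always. Before splitting idempotents there are infinitely many theories: for each $q\ge1$, one can take the coproducts whose number of summands is congruent to $1$ modulo $q$. For symmetric monoidal categories we have $P_n=\F^n$, and we recover the theory $\T_{\F}$ of Fox's theorem.

\begin{example}\label{ex:group}
Let $\T$ be the commutative theory of actions of a nontrivial abelian group $G$. Every $1$-cell of $\T$ is marked, so all homomorphisms are strict. Hence $P=*$, and $P_n$ is the set $n$ with the trivial action. The Fox monad is the identity, which is lax idempotent. On the other hand, $P$ is the colimit over $BG$ of the monoidal unit, so $P\otimes P$ has underlying category $BG$. This has no terminal object, so $Q$ is not idempotent.
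\end{example}

\begin{example}\label{ex:affine}
Let $\T$ be the commutative theory of affine spaces over $\mathbb Q$, so that $\T(n,1)=\{q\in\mathbb Q^n\mid\sum_iq_i=1\}$. We claim that $\mu$ is idempotent. As $\T\times\T$ has only invertible $2$-cells, it suffices to show that the map from $\T$ to its Kronecker square $\mathbb K$ among $(\infty,1)$-theories is an equivalence. If $\mathcal M$ is the category of $\T$-models in spaces, then the $\mathbb K$-models form the tensor product $\mathcal M\otimes\mathcal M$ of presentable categories \cite{GGN15,Ber20}.

Neither theory has constants, since the empty space is a model. As $1$ is initial in $\T$, the free model on one generator is terminal for both theories. So the free model on $n+1$ generators is the free pointed model on $n$ generators. But $\mathcal M_*$ is the category of connective $\mathbb Q$-modules, so
$$\mathcal M_*\to(\mathcal M\otimes\mathcal M)_*\simeq\mathcal M_*\otimes\mathcal M_*$$
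is an equivalence. Hence $\T(n+1,1)\simeq\mathbb K(n+1,1)$, which proves the claim.

By Theorem \ref{thm:criterion}, the counit of $Q$ is invertible, so every model is a coalgebra. The discrete categories $\mathbb Q$ and $\mathbb Q^2$ are equivalent, but they are not equivalent as coalgebras. So being a coalgebra is not a property of the underlying category, and the Fox monad is not lax idempotent.
\end{example}

\section{Open questions}

\subsection{Representability in the lax case}
Example \ref{ex:nounit} shows that $\Mod_l(\T)^\otimes$ need not be monoidal. For the theory of Example \ref{ex:group} it is monoidal, since there it coincides with $\Mod_s(\T)^\otimes$. We do not have a characterization of the theories for which it is monoidal.

\subsection{Coalgebra structure as a property}
The structure of an algebra can be a property without the monad being lax idempotent \cite{KL97}. For instance, the theory of posets with binary meets is its own Fox theory by Theorem \ref{thm:criterion}, and it is not on our list. By Example \ref{ex:affine}, idempotence of $\mu$ does not guarantee even this weaker condition. Which Fox monads satisfy it?

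\end{document}
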